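\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\Z{{\mathbb Z}}

\begin{document}

\title[Degree counts by a single induction]
{Degree counts in the preferential attachment tree, by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the preferential attachment tree, each arriving vertex picks one neighbour,
with probability proportional to degree. Brightwell and Luczak proved that, with
probability as close to~1 as desired, the number of vertices of degree $\ell$ at
time $t$ is within $O(\sqrt{t\log t/\ell^3}+\log t)$ of
$4t/\ell(\ell+1)(\ell+2)$, for all $t$ and $\ell$ at once. We give a short proof
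of their theorem, with smaller constants and weaker hypotheses. It consists of
one induction on $t$, followed by Markov's inequality and a union bound.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The subject of this paper is the {\em preferential attachment tree}, which grows
by the following rule. Vertices arrive one at a time. Each newcomer selects one
of the vertices already present, with probability proportional to degree, and is
linked to it by an edge. We write $D_t(\ell)$ for the number of vertices of
degree $\ell$ when there are $t$ vertices in all, and $U_t(\ell)$ for the number
of degree at least~$\ell$.

\smallskip

Szyma\'nski~\cite{Szy} found that the mean of $D_t(\ell)$ is $t\pi_\ell+O(1)$,
where
$$
\pi_\ell=\frac{4}{\ell(\ell+1)(\ell+2)} .
$$
Limit laws for fixed $\ell$ are due to Mahmoud, Smythe and
Szyma\'nski~\cite{MSS} and to Janson~\cite{janson}. After Barab\'asi and
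Albert~\cite{BA} put the rule forward as a model for large networks,
Bollob\'as, Riordan, Spencer and Tusn\'ady~\cite{brst} bounded the fluctuations
of $D_t(\ell)$ by $O(\sqrt{t\log t})$. This bound does not improve as $\ell$
grows, and it exceeds the mean once $\ell$ is around $t^{1/6}$.

Brightwell and Luczak~\cite{BL} obtained concentration for $\ell$ up to about
$(t/\log t)^{1/3}$. They use an exponential martingale inequality, and most of
their work goes into bounding the accumulated variance of the martingale. For
this they control the maximum degree, compare the degree of one vertex with a
birth process in continuous time, and estimate the resulting sums and integrals.

The work closest to ours is a recent lemma of Wang~\cite[Lemma~S5]{wang}, for a
model with affine weights and several edges per vertex. It gives an exponential
moment bound, and a tail bound of Bernstein type, for sums of functions of the
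degrees that need not be monotone. The proof carries a product over the vertices
across each new edge, with factors built from conditional exponential moments of
single vertices. We therefore claim no priority for Bernstein-type bounds on
degree counts. Such a bound, together with an estimate of the mean, offers
another route to the theorem of~\cite{BL}.

\smallskip

Our aim is to prove that theorem with as little as possible. Like Wang, we
proceed edge by edge. In place of the single-vertex moments we use one explicit
quadratic polynomial, so that the estimate for one step comes down to
$1+z\le e^z\le 1+z+z^2$ for small $z$. Also, the induction is centred at
$t\pi_\ell$ from the start, so no separate estimate of the mean is needed.

\smallskip

Here is the model in full; it is that of~\cite{BL}. Fix $\tau_0\ge2$ and a graph
$G(\tau_0)$ with vertices $1,\dots,\tau_0$ and $\tau_0-1$ edges. It need not be
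connected, and as in~\cite{BL} it has no loops. For $t\ge\tau_0$, let $X_t(v)$
be the degree of $v$ in $G(t)$. Given the past, $G(t+1)$ is formed by joining a
new vertex $t+1$ to one vertex of $G(t)$, the vertex $v$ being selected with
probability $X_t(v)/(2(t-1))$. Since $G(t)$ has $t-1$ edges and no loops,
\begin{equation}\label{eq:half}
X_t(v)\le t-1 \qquad (1\le v\le t).
\end{equation}
Logarithms are natural.

\begin{theorem}\label{thm:main}
Let $\tau_0\ge2$ and $\psi\ge1$, and let $G(\tau_0)$ be any initial graph as
above. With probability at least $1-2/\psi^3$,
$$
\left|D_t(\ell)-\frac{4t}{\ell(\ell+1)(\ell+2)}\right|
\le 20\sqrt{\frac{t\log(\psi t)}{\ell^3}}+24\log(\psi t)+4\tau_0
$$
for every $\ell\ge1$ and every $t\ge\tau_0$.
\end{theorem}

The main theorem of Brightwell and Luczak~\cite[Theorem~1.1]{BL} assumes that
$\tau_0\ge4$ and $\psi\ge10^5\sqrt{\tau_0-1}\,\log^3\tau_0$. It asserts the same
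inequality, with probability at least $1-4/\psi$ and with right-hand side
$$
120\sqrt{\frac{t\log(\psi t)}{\ell^3}}+301\psi^2\log(\psi t).
$$
Their assumptions give $\psi^2\ge\tau_0$ and $\log(\psi t)\ge1$, whence
$24\log(\psi t)+4\tau_0\le28\psi^2\log(\psi t)$. So Theorem~\ref{thm:main}
contains their result.

The same argument applies to $U_t(\ell)$.

\begin{theorem}\label{thm:U}
Under the hypotheses of Theorem~\ref{thm:main}, with probability at least
$1-2/\psi^3$,
$$
\left|U_t(\ell)-\frac{2t}{\ell(\ell+1)}\right|
\le 14\frac{\sqrt{t\log(\psi t)}}{\ell}+24\log(\psi t)+4\tau_0
$$
for every $\ell\ge1$ and every $t\ge\tau_0$.
\end{theorem}

This contains~\cite[Theorem~1.2]{BL}, whose proof is sketched there. That result
assumes in addition that $\psi\ge\tau_0$, and its bound is
$45\sqrt{t\log(\psi t)}/\ell+4\times10^9\psi\log^7(\psi t)$.

\smallskip

Section~\ref{Smethod} contains an inequality for a single random choice. The
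induction is in Section~\ref{Seve}, and Theorems~\ref{thm:main}
and~\ref{thm:U} are read off from it in Sections~\ref{SD} and~\ref{SU}. In
Section~\ref{Smore} we check that the proof also works for weights of the form
degree plus a non-negative constant. No result from the literature is used in
the proofs.

\section{The method: a quadratic correction}\label{Smethod}

Fix a real number $\theta$ with $|\theta|\le1/8$, and put
$$
\phi(x)=\theta x+8\theta^2x(1-x),\qquad \kappa=\theta+8\theta^2 .
$$
Then $\phi(0)=0$, $\phi(1)=\theta$ and $|\kappa|\le2|\theta|$. Moreover
\begin{equation}\label{eq:phi}
\phi(x)\le\kappa x \quad\mbox{and}\quad |\phi'(x)|\le2|\theta|
\qquad (0\le x\le1).
\end{equation}

The term $8\theta^2x(1-x)$ vanishes on indicators, so it does not alter the
quantity we want to study. Its concavity pays for the variance of each step,
which therefore never has to be summed over time. Adding a concave term for such
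a purpose is familiar from Burkholder's method for martingale
inequalities~\cite{burk}. The rest of the calculation below is the usual one
behind the inequalities of Bernstein and Freedman~\cite{freedman}.

\begin{lemma}\label{lem:step}
Let $V$ be a finite set, and let $x_v,y_v\in[0,1]$ for $v\in V$. Select one
element of $V$ at random, taking $v$ with probability $q_v\le1/2$. Put $Z_v=y_v$
if $v$ is selected, and $Z_v=x_v$ otherwise. Then
$$
\E\exp\Big(\sum_v\phi(Z_v)\Big)\le\exp\Big(\sum_v\phi(\E Z_v)\Big).
$$
\end{lemma}

\begin{proof}
Let $\delta_v=\phi(y_v)-\phi(x_v)$. By (\ref{eq:phi}),
$|\delta_v|\le2|\theta|\,|y_v-x_v|\le1$, so
$e^{\delta_v}\le1+\delta_v+\delta_v^2$. As $\sum_vq_v=1$, the left-hand side in
the lemma is
$$
\exp\Big(\sum_v\phi(x_v)\Big)\sum_vq_ve^{\delta_v}
\le\exp\Big(\sum_v\big(\phi(x_v)+q_v\delta_v+q_v\delta_v^2\big)\Big).
$$
Since $\phi$ is a quadratic with leading coefficient $-8\theta^2$,
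$$
\phi(\E Z_v)=\phi(x_v)+q_v\delta_v+8\theta^2q_v(1-q_v)(y_v-x_v)^2 .
$$
The last term is at least $4\theta^2q_v(y_v-x_v)^2\ge q_v\delta_v^2$, because
$q_v\le1/2$.
\end{proof}

\section{Evolution of the degree counts}\label{Seve}

The numbers $\pi_k$, $k\ge1$, form a probability distribution, with tails
\begin{equation}\label{eq:tail}
w_k=\sum_{j>k}\pi_j=\frac{2}{(k+1)(k+2)}=\frac{k\pi_k}{2}\qquad(k\ge1).
\end{equation}
We call any $f:\{0,1,2,\dots\}\to[0,1]$ a {\em test function}, and write
$$
\pi(f)=\sum_{k\ge1}\pi_kf(k),\qquad S_t(f)=\sum_{v=1}^t\phi\big(f(X_t(v))\big).
$$
The error in our estimate will be
$$
\eps_t=\tau_0+\sum_{s=\tau_0}^{t-1}w_s,
$$
which is at most $\tau_0+1$, since $\sum_{s\ge2}w_s=2/3$.

\begin{theorem}\label{thm:key}
For every $t\ge\tau_0$ and every test function $f$,
$$
\E e^{S_t(f)}\le\exp\big(\kappa(t-1)\pi(f)+|\kappa|\eps_t\big).
$$
\end{theorem}

\begin{proof}
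We use induction on $t$, for all $f$ together. By (\ref{eq:phi}),
$S_{\tau_0}(f)\le\kappa\sum_vf(X_{\tau_0}(v))$. Both this last sum and
$(\tau_0-1)\pi(f)$ lie in $[0,\tau_0]$, which settles the case $t=\tau_0$.

Suppose the statement holds at time $t$. Given $f$, define
$$
g(k)=\begin{cases}
f(k)+\dfrac{k}{2(t-1)}\big(f(k+1)-f(k)\big) & 0\le k\le t-1,\\[2mm]
f(k) & k\ge t.
\end{cases}
$$
Each value of $g$ is a convex combination of values of $f$, so $g$ is a test
function.

Condition on $G(t)$, and apply Lemma~\ref{lem:step} to the variables
$Z_v=f(X_{t+1}(v))$, $1\le v\le t$. Here $x_v=f(X_t(v))$ and $y_v=f(X_t(v)+1)$.
By (\ref{eq:half}), each $q_v$ is at most $1/2$, and the conditional mean of
$Z_v$ is $g(X_t(v))$. The new vertex contributes $\phi(f(1))\le\kappa f(1)$ to
$S_{t+1}(f)$. Taking expectations, and applying the induction hypothesis
to~$g$, we get
\begin{equation}\label{eq:ind}
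\E e^{S_{t+1}(f)}\le e^{\kappa f(1)}\E e^{S_t(g)}
\le\exp\Big(\kappa\big[f(1)+(t-1)\pi(g)\big]+|\kappa|\eps_t\Big).
\end{equation}

It remains to evaluate the square bracket. By (\ref{eq:tail}),
\begin{align*}
f(1)+(t-1)\big(\pi(g)-\pi(f)\big)
&=f(1)+\sum_{k=1}^{t-1}w_k\big(f(k+1)-f(k)\big)\\
&=\sum_{j\ge1}\pi_jf(\min(j,t)).
\end{align*}
For the second equality, substitute $w_k=\sum_{j>k}\pi_j$ and telescope over
$1\le k<\min(j,t)$. The final sum differs from $\pi(f)$ by at most
$\sum_{j>t}\pi_j=w_t$. So the bracket in (\ref{eq:ind}) is within $w_t$ of
$t\pi(f)$. As $\eps_{t+1}=\eps_t+w_t$, the statement holds at time $t+1$.
\end{proof}

The passage from $f$ to $g$ is the dual form of the linear recurrence for the
expected degree counts, which appears in~\cite{Szy,brst,BL}.

\section{Concentration of $D_t(\ell)$}\label{SD}

For a set $A$ of positive integers, let $N_t(A)$ be the number of vertices of
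$G(t)$ with degree in $A$, and let $\pi(A)=\sum_{k\in A}\pi_k$.

\begin{theorem}\label{thm:tail}
For every such $A$, every $t\ge\tau_0$ and every $\omega>0$,
$$
\P\Big(|N_t(A)-t\pi(A)|>\sqrt{32\,\omega\,t\pi(A)}+8\omega+4\tau_0\Big)
\le2e^{-\omega}.
$$
\end{theorem}

\begin{proof}
Write $N=N_t(A)$ and $\mu=t\pi(A)$. If $f$ is the indicator of $A$, then
$S_t(f)=\theta N$. The exponent in Theorem~\ref{thm:key} is at most
$\kappa\mu+|\kappa|(\tau_0+2)$, and $|\kappa|(\tau_0+2)\le4|\theta|\tau_0$.
Hence
$$
\E e^{\theta(N-\mu)}\le\exp\big(8\theta^2\mu+4|\theta|\tau_0\big)
\qquad(|\theta|\le1/8).
$$
For $0<\theta\le1/8$, Markov's inequality, used with $\theta$ and with
$-\theta$, gives
$$
\P\big(|N-\mu|>8\theta\mu+\omega/\theta+4\tau_0\big)\le2e^{-\omega}.
$$
Choose $1/\theta=8+\sqrt{8\mu/\omega}$. Then $8\theta\mu\le\sqrt{8\mu\omega}$
and $\omega/\theta=8\omega+\sqrt{8\mu\omega}$.
\end{proof}

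\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $t\ge\tau_0$ and $1\le\ell<t$, apply Theorem~\ref{thm:tail} with
$A=\{\ell\}$ and $\omega=3\log(\psi t)$. Since $\pi_\ell\le4/\ell^3$ and
$32\cdot3\cdot4\le20^2$, the required inequality fails for the pair $(t,\ell)$
with probability at most $2(\psi t)^{-3}$. These probabilities sum to at most
$$
\sum_{t\ge2}\frac{2t}{(\psi t)^3}\le\frac{2}{\psi^3}.
$$
For $\ell\ge t$ the inequality always holds, since $D_t(\ell)=0$ by
(\ref{eq:half}), and $t\pi_\ell\le1$.
\end{proof}

For a single pair $(t,\ell)$ no logarithm is lost. With $\tau_0$ fixed, taking
$\omega=\sqrt{t\pi_\ell}$ in Theorem~\ref{thm:tail} shows that
$D_t(\ell)/(t\pi_\ell)\to1$ in probability whenever $\ell=o(t^{1/3})$.

\section{Concentration of $U_t(\ell)$}\label{SU}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Take $A=\{\ell,\ell+1,\dots\}$, so that $N_t(A)=U_t(\ell)$ and
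$\pi(A)=2/(\ell(\ell+1))\le2/\ell^2$. For $\ell<t$, apply Theorem~\ref{thm:tail}
with $\omega=3\log(\psi t)$, noting that $32\cdot3\cdot2\le14^2$. The failure
probabilities sum to at most $2/\psi^3$, as before. For $\ell\ge t$, we have
$U_t(\ell)=0$ and $t\pi(A)\le1$.
\end{proof}

\section{Other preferential attachment models}\label{Smore}

The first of the extensions proposed in~\cite{BL} is to select $v$ with
probability proportional to $X_t(v)+\beta$, for a constant $\beta$. For
$\beta\ge0$, the only thing that changes in our argument is the distribution
$\pi$. Redefine
$$
w_k=\prod_{j=1}^k\frac{j+\beta}{j+2+2\beta}\quad(k\ge0),\qquad
\pi_k=w_{k-1}-w_k\quad(k\ge1).
$$
For $\beta=0$ these are the same numbers as before, and in general $\pi_k$ is of
order $k^{-3-\beta}$.

\begin{theorem}\label{thm:beta}
For each $\beta\ge0$, Theorem~\ref{thm:tail} holds for this model, with this
choice of $\pi$.
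\end{theorem}

\begin{proof}
The first factor of $w_k$ is at most $1/2$, and for $j\ge2$ the $j$th factor is
at most $j/(j+2)$. So $w_k\le3/((k+1)(k+2))$ for $k\ge1$. Hence $\pi$ is a
probability distribution with tails $w_k$, and $\eps_t\le\tau_0+1$ still holds.
The definition also gives $w_k=(k+\beta)\pi_k/(2+\beta)$.

Put $t'=t-2/(2+\beta)$, so that $t-1\le t'\le t$. The total weight at time $t$
is $(2+\beta)t'$, so a vertex of degree $k\le t-1$ is selected with probability
$$
q(k)=\frac{k+\beta}{(2+\beta)t'}\le\frac{t-1+\beta}{2(t-1)+\beta t}\le\frac12 .
$$
Moreover $t'\pi_kq(k)=w_k$ for $1\le k\le t-1$. Now repeat the proof of
Theorem~\ref{thm:key}, with $q(k)$ in place of $k/(2(t-1))$ in the definition
of $g$, and with $t'$ in place of $t-1$ as the multiplier of $\pi(f)$ and
$\pi(g)$. It gives
$$
\E e^{S_t(f)}\le\exp\big(\kappa t'\pi(f)+|\kappa|\eps_t\big).
$$
Since $|t'-t|\le1$, the proof of Theorem~\ref{thm:tail} applies unchanged.
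\end{proof}

The induction relies on the chance of selecting a vertex being determined by its
own degree and the time. This fails in the general model of Cooper and
Frieze~\cite{cf}, where the total degree is random, and we make no claim about
that model.

\end{document}
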